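\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Reductions of algebras of monodromy data]
{Classification of Poisson and quantum reductions of algebras of monodromy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
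\maketitle

\section{Introduction}

A linear differential equation on a Riemann surface has monodromy matrices and, if it has
poles of higher order, also Stokes and connection matrices. Chekhov, Mazzocco and Rubtsov
\cite{CMR} treat all of them as a representation of the groupoid of arcs on a surface
$\Sigma=\Sigma_{g,s,n}$ of genus $g$ with $s$ holes and $n\ge1$ bordered cusps. The space
\[
\mathcal R=\operatorname{Hom}(\pi_{\mathfrak a}(\Sigma),G)
\]
of these \emph{monodromy data} carries the Fock--Rosly bracket \cite{FR}. Its quantization is
an algebra $A$ with $R$-matrix relations \cite{AGS}.

The main result of \cite{CMR}, Theorem 2.5 there, has three parts. The first two realize the
relations for $G=SL_2$ by sign-definite Laurent polynomials in shear coordinates. The third
exhibits, for $G=SL_k$, a reduction of these relations: the \emph{Borel restriction}
\begin{equation}\label{borel}
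m_{ij}=0\qquad(i+j\ge k+2),
\end{equation}
imposed on the matrices of all boundary arcs, is Poisson, and it yields the decorated character
variety. It is remarked in \cite[\S3.2]{CMR} that other Poisson reductions are possible.

In this paper we strengthen the third part to a classification. We find \emph{all} irreducible
Poisson reductions of $\mathcal R$, \emph{all} prime ideals of $A$ for $q$ not a root of unity,
and all inclusions among them, for any simply connected semisimple $G$
(Theorem~\ref{main}). A reduction consists of one Weyl group element for each boundary arc,
together with a conjugation-invariant condition on explicit Casimirs and on the monodromies
around the holes without cusps. The Borel restriction is the case in which all the Weyl group
elements are trivial. Once the conjugacy classes at the holes without cusps are fixed, the
classical and quantum spectra are homeomorphic, and they do not depend on the genus. We exclude
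only discs with one or two cusps and any number of uncusped holes inside. For those surfaces
the statement is false.

The coordinate realization of \cite{CMR} was extended to $SL_k$ by Chekhov and Shapiro
\cite{CS} and by L\^e and Yu \cite{LY}; see \cite{HW} for the relation with cluster algebras.
In the language of \cite{LS,LY}, $A$ is the stated skein algebra and its Borel restriction is the
reduced stated skein algebra. Central elements of these two algebras and of their cluster
counterparts were studied in \cite{GS,KW}. For related Poisson spaces and their leaves see
\cite{LiS,LM}, and for results on leaves and Azumaya loci at roots of unity see
\cite{GJS,KK}. Korinman \cite[Problem 4.6]{Ko} asks for the equivariant leaves when $G=SL_2$, and
the study of prime spectra is proposed in \cite{BFR}. The model for our theorem is the
classification of the primes of $\mathcal O_q(G)$ by Hodges and Levasseur \cite{HL} and Joseph
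\cite{Jo}. That algebra corresponds to the disc with two cusps, which we do not treat.
Homeomorphisms between quantum and Poisson spectra are predicted by Goodearl
\cite[Conjecture 9.1]{Go2}; see Fryer \cite{Fr} for $\mathcal O_q(SL_3)$. Our inclusion rule has
the shape proposed by Brown and Goodearl \cite{BG}.

Several of our tools are borrowed. Lemma~\ref{type} adapts an argument from
\cite[Ch.~9]{Jo}, and Lemma~\ref{slice} is a version of the classical slice argument for locally
nilpotent derivations. The filtration in Sec.~\ref{ss:lead} refines those of \cite{BFR}. The
factorization in Lemma~\ref{factor} is of the kind studied by Berenstein and Schmidt \cite{BS}.
The inclusion rule rests on Kimura's multiplicativity theorem for dual canonical bases \cite{Ki}.

In Sec.~\ref{s:alg} we define the algebras and state the theorem. In Sec.~\ref{s:inv} we
compare torus-invariant ideals with gauge-invariant ones. In Sec.~\ref{s:dec} we construct the
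reductions from the decorated character variety and determine their Casimirs. Inclusions and
symplectic leaves are treated in Sec.~\ref{s:incl}, and examples in Sec.~\ref{s:ex}.

Throughout, $|x|$ is the weight of a homogeneous element, and $x\doteq y$ means equality up
to a non-zero scalar. Ideals are two-sided.

\section{Algebras of monodromy data for surfaces with bordered cusps}\label{s:alg}

\subsection{The algebra}

Let $G\ne1$ be a simply connected complex semisimple group with Weyl group $W$. Let
$q=e^\hbar$, where either $\hbar=0$ or $\hbar\notin\pi i\mathbb Q$. We use $U=U_q(\mathfrak g)$
with the coproduct $E_i\mapsto E_i\otimes K_i+1\otimes E_i$,
$F_i\mapsto F_i\otimes1+K_i^{-1}\otimes F_i$, and locally finite modules of type 1. For $q\neq1$
the $R$-matrix is
\[
R=q^{(\cdot,\cdot)}\Bigl(1+\sum_ic_iE_i\otimes F_i+\dots\Bigr),\qquad c_i\ne0,
\]
where the omitted terms lie in $U^+\otimes U^-$ and have higher degree.

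We regard $\Sigma$ as a compact connected oriented surface, and the cusps as marked points on its
boundary.

\begin{definition}
The \emph{algebra of monodromy data} $A$ is spanned by ribbon graphs in $\Sigma\times[0,1]$,
coloured by finite-dimensional $U$-modules, whose ends lie at distinct heights above the cusps.
Each cusp carries a \emph{state}, which is a vector in the tensor product of the colours of its
ends, read downwards. The relations are isotopy, linearity in the states, the local
Reshetikhin--Turaev relations, and removal of a coupon next to a cusp by applying it to the
state. The product $xy$ is $x$ placed above $y$.
\end{definition}

The entries of the monodromy datum of an arc are that arc with various states. Exchanging the
heights of two ends applies the braiding or its inverse to the state, according to the side on
which they pass. For the vector representation of $SL_k$ this gives the $R$-matrix relations of
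\cite{CMR}, up to normalization.

The gauge algebra $\bU=U^{\otimes n}$ acts on the states and makes $A$ a module algebra. We call
an ideal \emph{invariant} if it is $\bU$-stable. The algebra $A$ is graded by the weight lattice
$X$ of $G^n$, and its \emph{graded} ideals are those stable under the maximal torus
$H\subset G^n$.

For $q=1$ we have $A=\CC[\mathcal R]$, and the Fock--Rosly bracket is the term of order $\hbar$
in the commutator. In this case ``ideal'' means Poisson ideal, ``central'' means Casimir, and
commutation relations are replaced by their terms of order $\hbar$. Minimal primes over a Poisson
ideal are Poisson, so primeness can be tested on Poisson ideals. With these conventions our
proofs cover both cases, except where a separate argument is given.

Let $p$ be the number of holes without cusps, and let $\Sigma^\circ$ be $\Sigma$ with these holes
filled. We call $\Sigma$ \emph{exceptional} if $\Sigma^\circ$ is a disc with one or two cusps.
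Choose a spine of $\Sigma^\circ$ whose vertices are the cusps. Its edge set $\cE$ has
$2g-2+s-p+n$ elements. Add $p$ consecutive loops at one cusp, each enclosing one hole without
cusps. If $\Sigma$ is not exceptional, some cusp has two adjacent half-edges of $\cE$, and we put
the loops between them. The following standard fact identifies $A$ with the graph algebra of
\cite{AGS}.

\begin{lemma}[\cite{BBJ,Co,Ha}; see also \cite{BFR,LS}]\label{spine}
Put one strand along each edge and each loop, and fix any height order of the half-edges at each
cusp. Then $A$ is the direct sum, over all colourings of these strands by irreducible modules,
of the corresponding spaces of states.
\end{lemma}

Thus multiplication gives $A=A^\circ\otimes\cF$, where $A^\circ$ is spanned by the graphs on $\cE$
and $\cF$ by the graphs on the loops. The subalgebra $\cF$ is the algebra of a disc with one cusp
and $p$ holes inside. It is a braided tensor product of $p$ copies of the reflection equation
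algebra $F$, which equals $\CC[G]$ for $q=1$.

From now on $E_i,F_i,\rho,w_0$ and the irreducible modules $V(\lambda)$ refer to $G^n$, unless
stated otherwise. Let $\cS=\bigoplus_\lambda V(\lambda)$ with the Cartan product. For $w\in W^n$
let $v_w^\lambda\in V(\lambda)$ be the extremal vector of weight $w\lambda$, obtained from the
highest vector $v^\lambda$ by divided powers of the $F_i$. Let $\cI_w(\lambda)$ be the largest
graded $\bU^-$-stable subspace of $V(\lambda)$ not containing $v_w^\lambda$. It is the orthogonal
complement of the Demazure module $\bU^+v^\lambda_w$ for the contravariant form. Put
$\cI_w=\bigoplus_\lambda\cI_w(\lambda)$.

\begin{lemma}[\cite{Jo,Ka,Be}]\label{flag}\leavevmode
\begin{enumerate}
\item[(i)] $\cI_w$ is an ideal, and $\cI_w\subset\cI_u$ if and only if $u\le w$ in the Bruhat
order. If $s_iw<w$, then $\cI_w$ is $E_i$-stable.
\item[(ii)] $v_w^\lambda v_w^\mu=v_w^{\lambda+\mu}$. The vector $v^\lambda$ commutes up to a power
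of $q$ with each weight vector of each $V(\mu)$, and $v_w^\lambda$ does so modulo $\cI_w$.
\item[(iii)] Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. The generating function in $\lambda$ and
$a$ of the coefficients of $v^\lambda$ in $E_{i_l}^{(a_l)}\cdots E_{i_1}^{(a_1)}f$ embeds
$\cS/\cI_w$ into a quantum affine space (Feigin's homomorphism). In particular $\cS/\cI_w$ is a
domain.
\end{enumerate}
\end{lemma}

The lexicographically largest $a$ occurring in (iii) is the \emph{string} of $f\in V(\lambda)$.
Strings add under multiplication, and the string of $v^\lambda$ is zero. For $w=w_0$ the string
of $v_{w_0}^\lambda$ lists the numbers $\langle\lambda,\gamma^\vee\rangle$ for all positive roots
$\gamma$.

\subsection{Basic relations}

The two ends of a boundary arc pass the other strands at their cusps on opposite sides. Orient
the boundary so that the initial end moves down past other ends by the braiding. The final end
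then moves down by the inverse braiding. Let $\beta_c$ be the boundary arc ending at the cusp
$c$, and let $c+1$ be the next cusp on the same hole, possibly $c$ itself. Define an isometry
$\sigma$ of $X$ by
\[
(\sigma\lambda)_c=\lambda_{c+1}^*,
\]
where $*$ sends a highest weight of $G$ to that of the dual module.

For $f\in V(\lambda)$ and $v\in V(\sigma\lambda)$, let $M(f,v)\in A$ be the union of all boundary
arcs, with final ends above initial ends and with the state $f\otimes v$. The map $M$ is
equivariant. Put $m(f)=M(f,v^{\sigma\lambda})$. For homogeneous $f\in V(\lambda)$, $f'\in\cS$ and
$x\in A$ we have
\begin{gather}
|m(f)|=|f|+\sigma\lambda,\qquad E_im(f)=q^{(\alpha_i,\sigma\lambda)}m(E_if),\label{equiv}\\
m(f)\,x=q^{(\sigma\lambda-|f|,|x|)}\Bigl(x\,m(f)+\sum_k(e_kx)\,m(f_kf)\Bigr),\label{basic}\\
m(f)\,m(f')=q^{(\sigma\lambda,|f'|)}m(ff').\label{prod}
\end{gather}
Here $R^{-1}=(1+\sum_ke_k\otimes f_k)q^{-(\cdot,\cdot)}$, with $e_k\in\bU^+$ and $f_k\in\bU^-$.
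To get \eqref{basic}, slide the boundary arcs below $x$; the braiding acts diagonally on the
highest vector $v^{\sigma\lambda}$. To get \eqref{prod}, move $v^{\sigma\lambda}$ below $f'$ and
fuse the parallel strands. This defines an associative equivariant product on
$\bigoplus V(\lambda)$ in which the highest vectors commute and have non-zero products. We
rescale $m$ on each $V(\lambda)$ so that it is the Cartan product. Contracting the final ends
with the inverse arcs gives
\begin{equation}\label{unit}
1\in A\,m(V(\lambda)).
\end{equation}

Define the \emph{boundary minors} $\Delta_w^\lambda=m(v_w^\lambda)$, and let $J_w=A\,m(\cI_w)$. By
\eqref{basic}, $J_w$ is an ideal and
\begin{equation}\label{normal}
\Delta_w^\lambda x\equiv q^{(\sigma\lambda-w\lambda,|x|)}x\Delta_w^\lambda\pmod{J_w}.
\end{equation}
Let $A_w$ be $A/J_w$ with all $\Delta_w^\lambda$ inverted. Classically $A_w$ describes the data for
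which the matrix of each $\beta_c$ lies in the Bruhat cell $B_-w_cw_0B_+$ of $G$. For $w=e$ and
$G=SL_k$, with $B_+$ lower triangular, this is the restriction \eqref{borel}. By \eqref{unit},
$A_e=A/J_e$.

The rule $\Delta_w^\lambda\Delta_w^\mu=q^{(\sigma\lambda,w\mu)}\Delta_w^{\lambda+\mu}$ defines
$\Delta_w^\lambda\in A_w$ for all $\lambda\in X$. Put
\[
\Lambda_w=\{\lambda\in X:w\lambda=\sigma\lambda\},\qquad
z_w^\lambda=q^{(\lambda,\lambda)/2}\Delta_w^\lambda\quad(\lambda\in\Lambda_w).
\]
The \emph{Casimirs} $z_w^\lambda$ are central, have weight $2\sigma\lambda$, and satisfy
$z_w^\lambda z_w^\mu=z_w^{\lambda+\mu}$.

\subsection{The main theorem}

Write $t^\lambda$ for the basis of the group algebra $\CC[\Lambda_w]$, on which $\bU$ acts
trivially, and put $\cF[\Lambda_w]=\cF\otimes\CC[\Lambda_w]$. Let $\ev_w$ be the substitution
$t^\lambda\mapsto z_w^\lambda$. For an invariant ideal $\fp\subset\cF[\Lambda_w]$, let
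$\cP_w(\fp)\subset A$ be the preimage of the ideal of $A_w$ generated by $\ev_w\fp$.

For $u\le w$ let $\Gamma=\Gamma_{w,u}$ be the monoid of all $\lambda\in\Lambda_w$ such that
\[
\langle\lambda,\gamma^\vee\rangle\ge0\quad\text{for all roots $\gamma>0$ with }
u\le ws_\gamma\text{ and }\ell(ws_\gamma)=\ell(w)-1 .
\]
Let $\Gamma^0=\Gamma\cap(-\Gamma)$. We shall see that $\Gamma^0\subset\Lambda_u$. Let
$\theta:\cF[\Gamma]\to\cF[\Lambda_u]$ be the $\cF$-linear map that keeps $t^\lambda$ for
$\lambda\in\Gamma^0$ and kills it otherwise.

\begin{theorem}\label{main}
Let $\Sigma$ be non-exceptional, and let $q$ be either $1$ or not a root of unity.
\begin{enumerate}
\item[\bf(a)] Every prime ideal of $A$ equals $\cP_w(\fp)$ for a unique $w\in W^n$ and a unique
invariant prime $\fp\subset\cF[\Lambda_w]$. All these ideals are prime.
\item[\bf(b)] $\cP_w(\fp)\subset\cP_u(\fp')$ if and only if $u\le w$ and
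$\theta(\fp\cap\cF[\Gamma_{w,u}])\subset\fp'$.
\item[\bf(c)] The poset of graded primes is the product of $W^n$, with the reversed Bruhat order,
and the poset of invariant primes of $\cF$. The Borel restriction $A/J_e$ is isomorphic to the
algebra of $\bU^+$-invariants of $A$ with the $\Delta_e^\lambda$ inverted.
\item[\bf(d)] Let $Q$ be a maximal proper invariant ideal of $\cF$ (so $Q=0$ if $p=0$). Then
\[
\operatorname{Spec}(A/AQ)=\bigsqcup_{w\in W^n}\operatorname{Spec}\CC[\Lambda_w].
\]
Its Zariski topology and its $H$-action depend only on $G$ and on the numbers of cusps on the
holes. In particular, the quantum and Poisson spectra are equivariantly homeomorphic. The maximal
ideals of the algebras $\CC[\Lambda_w]$ correspond to the primitive ideals for $q\ne1$, and to
the symplectic leaves for $q=1$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{gauge} below, the $\fp$ in (a) are the $U^{\otimes p}$-stable primes of the ordinary
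tensor product $F^{\otimes p}[\Lambda_w]$. Classically they are the irreducible
conjugation-invariant closed subvarieties of $G^p\times\operatorname{Hom}(\Lambda_w,\CC^*)$. The
ideal $Q$ in (d) then fixes a semisimple conjugacy class at each hole without cusps, so it plays
the role of the parameters $\omega_\beta$ of \cite{CMR}.

\section{Torus-invariant and gauge-invariant reductions}\label{s:inv}

In this section $\Sigma$ may be exceptional, so the results also apply to $\cF$.

\subsection{The Bruhat type}

\begin{lemma}\label{type}
For every prime $\cP\subset A$ there is a unique $w\in W^n$, called its \emph{type}, such that
$\cP$ contains $J_w$ and no $\Delta_w^\lambda$. A prime containing $\cP$ has type $u\le w$.
\end{lemma}

\begin{proof}
Let $\cI(\lambda)$ be the largest graded $\bU^-$-stable subspace of $V(\lambda)$ that $m$ sends
into $\cP$. It is proper by \eqref{unit}. Call a weight vector $f\notin\cI(\lambda)$
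\emph{minimal} if all $F_if$ lie in $\cI(\lambda)$. Every graded $\bU^-$-stable subspace strictly
containing $\cI(\lambda)$ contains a minimal vector. For such a vector $m(f)\notin\cP$, and by
\eqref{basic} the element $m(f)$ is normal modulo $\cP$. So it is not a zero divisor modulo $\cP$.

Let $f\in V(\lambda)$ and $f'\in V(\mu)$ be minimal, of weights $\xi$ and $\eta$. Applying
\eqref{basic} in both orders gives
\[
0=(\sigma\lambda-\xi,\sigma\mu+\eta)+(\sigma\mu-\eta,\sigma\lambda+\xi)
=2(\lambda,\mu)-2(\xi,\eta).
\]
Taking $f=f'\in V(\rho)$ shows that $\xi=w\rho$ for some $w$. For arbitrary $f'$ we then get
$(\rho,\mu-w^{-1}\eta)=0$, so $\eta=w\mu$. Thus $v_w^\mu$ is, up to a scalar, the only minimal
vector in $V(\mu)$. Hence $\cI(\mu)=\cI_w(\mu)$, and $w$ has the required properties. Conversely,
these properties force $\cI=\cI_w$. The remaining claims follow from Lemma~\ref{flag}(i).
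\end{proof}

By \eqref{normal}, localization identifies the primes of type $w$ with the primes of $A_w$. It
also identifies the graded ideals of $A_w$ with the graded ideals $I\supset J_w$ of $A$ for which
$\Delta_w^\lambda x\in I$ implies $x\in I$. We call the latter \emph{$w$-ideals}.

From here to the end of Sec.~\ref{ss:dec}, all statements and proofs hold with $A$ and $\cF$
replaced by $A\otimes C$ and $\cF\otimes C$, where $C$ is any finitely generated commutative
algebra with trivial action and zero bracket. We omit $C$ from the notation.

\subsection{Gauge-invariant ideals}

\begin{lemma}\label{open}
The $w_0$-ideals are exactly the invariant ideals. An ideal that is prime among invariant ideals
is prime.
\end{lemma}

\begin{proof}
Note that $J_{w_0}=0$. Let $a=M(E_iv^\rho_{w_0},v^{\rho})$ and $a'=M(v^\rho_{w_0},F_iv^{\rho})$.
Sliding them below a homogeneous $x$ gives
\begin{equation}\label{inner}
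ax-q^rxa\doteq(E_ix)\Delta_{w_0}^\rho,\qquad a'x-q^{r'}xa'\doteq(F_ix)\Delta_{w_0}^\rho
\end{equation}
for some $r,r'$. So $w_0$-ideals are invariant.

Let $I$ be invariant. Its saturation by the $\Delta^\lambda_{w_0}$ is a $w_0$-ideal, and is
therefore a sum of finite-dimensional submodules $Y$. For each of them, $\{a:aY\subset I\}$ is a
$\bU$-stable left ideal containing some $\Delta_{w_0}^\lambda$. The tensor product of a lowest and
a highest vector generates $V(\lambda)\otimes V(\sigma\lambda)$. So this left ideal contains
$m(V(\lambda))$, and hence $1$. Thus $Y\subset I$, and $I$ is a $w_0$-ideal.

If a product of two graded ideals lies in $I$, so does the product of their saturations, which are
invariant. This proves the last claim, because primeness of a graded ideal can be tested on graded
ideals.
\end{proof}

\begin{lemma}\label{gauge}
The map $Q\mapsto AQ=A^\circ\otimes Q$ is a bijection from the invariant ideals of $\cF$ onto
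those of $A$. The invariant ideals of $\cF$ are the $U^{\otimes p}$-stable ideals of the ordinary
tensor product $F^{\otimes p}$. Both identifications preserve products and primeness.
\end{lemma}

\begin{proof}
Exchanging the heights of an element of $Q$ and an element of $A^\circ$ acts on the former through
$U$. So $A^\circ Q$ is an invariant ideal.

Let $I\subset A$ be invariant, and first let $q\ne1$. Take a simple arc $\alpha$ with both ends on
boundary arcs, and surround a graph $x$ by the curve $\partial(\alpha\times[0,1])$ coloured by a
module $Y$. Slide its two vertical sides along the boundary to cusps, and cut them there by
inserting invariant states. Then move the ends of the upper half above those of $x$, and the ends
of the lower half below. The result lies in $A(\bU x)A$, so this operation preserves $I$. The same
holds if one vertical side is cut with an arbitrary state.

Both sides of an edge $\varepsilon\in\cE$ face boundary arcs. So there is an $\alpha$ that crosses
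$\varepsilon$ once and misses the other edges and loops. The surrounding curve is then a meridian
of $\varepsilon$. On graphs in which $\varepsilon$ has highest weight $\mu$, it acts by the
character of $Y$ at $q^{2(\mu+\rho)}$, where $\mu$ and $\rho$ refer to $G$. These numbers separate
the dominant weights. Hence $I$ is graded by the colour of $\varepsilon$.

Write an element of $I$ of a fixed colour as $\sum_jM_jy_j$, where the $M_j$ form a basis of the
stated strands of that colour on $\varepsilon$, and the $y_j$ avoid $\varepsilon$. Multiply on the
left by a stated strand of the dual colour, and take the component of trivial colour. This pairs
the two spaces of states by evaluations and invertible braidings, so the pairing is
non-degenerate. Hence all $y_j$ lie in $I$. Repeating this for each edge gives
$I=A^\circ(I\cap\cF)$.

Now work in the disc whose algebra is $\cF$. Let $\alpha$ start next to the cusp, cross the
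strands of the first $j$ loops, and return to the boundary between loops $j$ and $j+1$. Cut the
surrounding curve near the cusp with an arbitrary state. It acts on the first $j$ factors of
$F^{\otimes p}$ by a matrix entry of the double braiding. These entries span the locally finite
part of $U$, which has the same stable subspaces as $U$. So an invariant ideal is stable under the
diagonal action on the first $j$ factors for every $j$, and hence under $U^{\otimes p}$. The braided
and ordinary products differ by $R$-matrices acting on the factors. They therefore give the same
products of $U^{\otimes p}$-stable subspaces.

For $q=1$, the Hamiltonian field of a function $\phi$ of the monodromy along $\alpha$ inserts the
gradient of $\phi$ at the crossings with $\alpha$, up to gauge fields at the ends \cite{FR}. The
gradients generate all insertions over $A$. For the arcs above, this shows that an invariant ideal
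is stable under all vector fields on the factor $G$ of each edge, and under conjugation of each
loop. It thus comes from a conjugation-invariant ideal of $\CC[G^p]$. Conversely such ideals are
Poisson, since Hamiltonian fields act on the loops by conjugation.

Finally $AQ_1\cdot AQ_2=AQ_1Q_2$. The claim on primeness follows from Lemma~\ref{open}, since
$F^{\otimes p}$ is the algebra $F$ of the group $G^p$.
\end{proof}

\subsection{Passing to the open cell}

Let $\kappa(I)$ be the largest invariant ideal contained in $I$.

\begin{lemma}\label{slice}
If $I_1,I_2$ are $w$-ideals and $\kappa(I_1)\subset\kappa(I_2)$, then $I_1\subset I_2$.
\end{lemma}

\begin{proof}
We use descending induction on $\ell(w)$, starting from Lemma~\ref{open}. Let $w'=s_iw>w$ and
$E=E_i$. For a $w$-ideal $I$ put
\[
I'=\{x:E^kx\in I\text{ for all }k\ge0\}.
\]
By the Leibniz rule this is a graded ideal, and $\kappa(I')=\kappa(I)$. It suffices to show that
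$I'$ is a $w'$-ideal and that $A_wI'=A_wI$.

By Lemma~\ref{flag}(i), $J_{w'}\subset I'$. Suppose that $\Delta_{w'}^\lambda y\in I'$ for a
homogeneous $y\notin I'$, and let $k$ be the largest integer with $E^ky\notin I$. For
$d=\langle w\lambda,\alpha_i^\vee\rangle$ we have $E^d\Delta_{w'}^\lambda\doteq\Delta_w^\lambda$ and
$E\Delta_w^\lambda=0$. Hence $E^{k+d}(\Delta_{w'}^\lambda y)\doteq\Delta_w^\lambda E^ky$ modulo $I$.
The left side lies in $I$ and the right side does not, a contradiction. So $I'$ is a $w'$-ideal.

Let $b=\Delta_w^\rho$ and $a=m(F_iv_w^\rho)$. Then $a\in J_w$, $Ea\doteq b$ and $Eb=0$. Let
$x\in I$ be homogeneous with $E^{k+1}x=0$, where $k\ge1$. Both $E^k(bx)$ and $E^k(a\,Ex)$ are
non-zero multiples of $bE^kx$. So for a suitable scalar $c$ the homogeneous element
$bx-c\,a\,Ex$ is killed by $E^k$. It lies in $I$ and is congruent to $bx$ modulo $J_w$. After $k$
steps we find that $b^kx$ is congruent modulo $J_w$ to an element of $I\cap\ker E\subset I'$.
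\end{proof}

\section{The decorated character variety and the Casimirs}\label{s:dec}

From now on $\Sigma$ is non-exceptional. Fix a proper invariant ideal $Q\subset\cF$. Put $B=A/AQ$,
and let $B^+$ be the common kernel of the $E_i$ in $B$.

Let $x$ be a weight vector in a finite-dimensional submodule $Y\subset B$. For large $\lambda$, the
module $V(\lambda)\otimes Y$ has a highest vector with first term $v^\lambda\otimes x$. By
\eqref{equiv} this gives an element
\begin{equation}\label{hw}
\Delta_e^\lambda x+\sum_jm(g_j)x_j\in B^+,\qquad g_j\in V(\lambda),\quad x_j\in Y,\quad
\lambda-|g_j|=|x_j|-|x|>0 .
\end{equation}

\subsection{Leading terms}\label{ss:lead}

At each cusp, list the half-edges of $\cE$ from the side of the incoming boundary arc to the side
of the outgoing one, and count the $p$ loops together as one further item. Call these items
\emph{slots}, and let their heights decrease along the list. Order the cusps, starting with the one
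that carries the loops. By Lemma~\ref{spine}, $B$ is a subspace of a tensor product over the slots.
The factor of a half-edge is the algebra $\cS$ of the group $G$, and the factor of the loops is
$\cF/Q$.

Fix a total group order on the weights of $G$ that refines the dominance order. For
$0\ne x\in B$, select successively the component with the lexicographically largest
\begin{enumerate}
\item list of highest weights in the half-edge slots;
\item list of weights in all the slots;
\item list of strings in the half-edge slots, for a reduced word of the longest element of $W$.
\end{enumerate}
The three lists form a vector $\nu(x)$ in an ordered lattice $\ZZ^N$. The coefficient that remains
is a weight vector $\lc(x)\in\cF/Q$.

\begin{lemma}\label{lead}\leavevmode
\begin{enumerate}
\item[(i)] $\nu(xy)\le\nu(x)+\nu(y)$. If $\lc(x)\lc(y)\ne0$, then equality holds and
$\lc(xy)\doteq\lc(x)\lc(y)$.
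\item[(ii)] $\lc(\Delta_e^\lambda)$ is not a zero divisor, and it commutes with weight vectors up
to powers of $q$. The map $\lambda\mapsto\nu(\Delta_e^\lambda)$ extends additively to $X$, and the
preimage of $2\ZZ^N$ is $2X$.
\item[(iii)] For each weight vector $a\in\cF/Q$ there are $y\in B^+$ and $\lambda$ with
$\lc(y)\doteq\lc(\Delta_e^\lambda)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To put $xy$ in standard form, move each slot of $x$ below the earlier slots of $y$ at the same
cusp, and then fuse the parallel strands. The non-diagonal terms of $R$ lower the weight of the
earlier slot, so they decrease the second list. Fusion into anything but the Cartan component
decreases the first list. What remains is, up to a non-zero scalar, the product taken slot by slot.
Now use Lemma~\ref{flag}(iii).

(ii) Push the boundary arcs onto the spine. Together they run twice along each edge, and turn once
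through each corner between consecutive half-edges of $\cE$. Cut them at the corners. The state at
the cusp $c$ becomes
\[
v^{\lambda_c}\otimes\tau_1\otimes\dots\otimes\tau_k\otimes v^{(\sigma\lambda)_c},
\]
with one tensor $\tau_j$ for each corner. For an ordinary corner, $\tau_j=\sum_ae_a\otimes e^a$ is
the invariant tensor for the colour of the arc that turns there. For the corner containing the
loops it is $\sum_{a,b}e_a\otimes M'(e^a,e_b)\otimes e^b$, where $M'$ is the map $M$ for the disc
whose algebra is $\cF$.

The component with the largest first list is obtained by taking the Cartan product in each
half-edge slot. Maximizing the weights in order makes $e_a$ highest and $e^a$ lowest in each corner.
In the corner with the loops it also makes $e_b$ highest and $e^b$ lowest. So
$\lc(\Delta_e^\lambda)$ is a non-zero multiple of a minor $\Delta_{w_0}^\mu$ of the disc, or of $1$
if $p=0$. It has the stated properties by \eqref{normal} and Lemma~\ref{open} for $\cF$. Additivity
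follows from (i).

Suppose that the vector attached to $\lambda\in X$ is even. If $\beta_c$ turns through a corner, the
next half-edge carries the product of a lowest vector of colour $\lambda_c$ or $\lambda_c^*$ with a
highest vector. Its string shows that $\lambda_c$ is even. Otherwise $\beta_c$ runs along a single
edge. The arc $\beta_{c'}$ on the other side of this edge does turn through a corner, because
$\Sigma^\circ$ is not a disc with two cusps. So $\lambda_{c'}$ is even. The highest weight on the
edge is $\lambda_c+\lambda_{c'}^*$ or its dual, so $\lambda_c$ is even too.

(iii) Take the element \eqref{hw} with $x=a$ and $Y\subset\cF/Q$. Each $g_j$ is lower than
$v^\lambda$ at the first cusp, so $m(g_j)x_j$ has smaller weight in the very first slot. The leading
term is therefore that of $\Delta_e^\lambda a$.
\end{proof}

\subsection{Decorated character variety}\label{ss:dec}

By Lemma~\ref{lead}, the $\Delta_e^\lambda$ are not zero divisors in $B$. By \eqref{basic}, they are
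normal in $B^+$. Let $D_Q$ be $B^+$ with these elements inverted. This is the algebra of the
decorated character variety, with the condition $Q$ at the holes without cusps.

Let $\cN$ be the algebra of fractions $v^{-\lambda}f$ with $f\in V(\lambda)$. It is the quantum
coordinate ring of the maximal unipotent subgroup of $G^n$. Let $\cN_w$ be its quotient by the
fractions with $f\in\cI_w$, and let $\cN'_w$ be $\cN_w$ with the elements $v^{-\lambda}v_w^\lambda$
inverted. These algebras are domains.

\begin{lemma}\label{factor}
The multiples of the $\Delta_e^\lambda$ form a left Ore set in $B$. The localization is
$\cN\otimes D_Q$, where $ay=q^{-(|a|,|y|)}ya$ for homogeneous $a\in\cN$ and $y\in D_Q$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $m(\cS)B^+$ is a subalgebra in which the $\Delta_e^\lambda$ are normal. By
\eqref{hw} and descending induction on the weight in $Y$, every $x\in B$ has a multiple
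$\Delta_e^\mu x$ in this subalgebra. This gives the Ore condition. The map $m$ extends to fractions
with \eqref{prod} preserved, and multiplication maps $\cN\otimes D_Q$ onto the localization. The
commutation rule follows from \eqref{basic}.

For injectivity it suffices to consider the map $V(\lambda)\otimes B^+\to B$,
$f\otimes y\mapsto m(f)y$. Its kernel is stable under the operators $E_i\otimes K_i$. If it were
non-zero, it would contain some $v^\lambda\otimes y\ne0$, and $\Delta_e^\lambda$ would be a zero
divisor.
\end{proof}

\begin{lemma}\label{graded}
For each $w$, the map $Q\mapsto A_wQ$ is an isomorphism from the poset of invariant ideals of $\cF$
onto the poset of graded ideals of $A_w$. It preserves products and primeness. The algebra
$A_w/A_wQ$ embeds into $\cN'_w\otimes D_Q$, which is an Ore localization of it.
\end{lemma}

\begin{proof}
Let $I_Q$ be the kernel of $A\to\cN_w\otimes D_Q$. It contains $J_w$. The image of
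$\Delta_w^\lambda$ is a non-zero homogeneous element of $\cN_w$ times a unit, so $I_Q$ is a
$w$-ideal. Since $B^+$ embeds into $\cN_w\otimes D_Q$, the module $\kappa(I_Q)/AQ$ has no highest
vectors. Hence $\kappa(I_Q)=AQ$.

By Lemmas~\ref{gauge} and~\ref{slice}, the map $Q\mapsto I_Q$ is therefore an isomorphism onto the
poset of proper $w$-ideals. The preimage of $A_wQ$ in $A$ is a $w$-ideal between $AQ$ and $I_Q$, so
it equals $I_Q$ by Lemma~\ref{slice}. This gives the bijection and the embedding. Products are
preserved by Lemma~\ref{gauge}, and then primeness is preserved by Lemma~\ref{open}.
\end{proof}

\subsection{Casimirs}

Put $L=2\sigma\Lambda_w$, the lattice of weights of the Casimirs $z_w^\lambda$. The next lemma says,
in effect, that no graded reduction creates new square roots of these Casimirs.

\begin{lemma}\label{roots}
Every prime ideal of $A_w$ is graded by $X/L$.
\end{lemma}

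\begin{proof}
The largest graded ideal inside the given prime is prime. So it equals $A_wQ$ for an invariant
prime $Q$. Let $\mathcal Z$ be the extended centroid of $A_w/A_wQ$, that is, the centre of its
maximal left ring of quotients. For $q=1$, let $\mathcal Z$ be the field of rational Casimirs. We
use the stratification theorem, in the form proved in \cite{Lo} for associative algebras and in
\cite{Go1} for Poisson algebras: the primes whose largest graded subideal is $A_wQ$ are in
$H$-equivariant bijection with the primes of the span of the weight vectors in $\mathcal Z$. It
therefore suffices to show that every weight vector $z\in\mathcal Z$ has weight in $L$.

Since $z$ commutes with all $\Delta_w^\mu$, formula \eqref{normal} gives
$(\sigma\mu-w\mu,|z|)=0$ for all $\mu$. So $|z|=\sigma\lambda$ with $\lambda\in\Lambda_w$, and
$\zeta=z^2z_w^{-\lambda}$ has weight zero. We must show that $\lambda\in2X$.

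The algebras $T=\cN_w\otimes B^+$ and $A_w/A_wQ$ have a common Ore localization, so they have the
same $\mathcal Z$. Extend $\nu$ and $\lc$ to $T$ by appending the string in $\cN_w$. Since $\cF/Q$ is
prime, Lemma~\ref{lead} shows that for non-zero $x,y\in T$ there is $r\in B^+$ with
\begin{equation}\label{nuprime}
\nu(xry)=\nu(x)+\nu(r)+\nu(y).
\end{equation}
For $0\ne\xi\in\mathcal Z$, the elements $x\in T$ with $\xi x\in T$ form a non-zero ideal of the
associative algebra $T$. Let $x,y$ be non-zero elements of this ideal. Then
$(\xi x)ry=xr(\xi y)$, and \eqref{nuprime} gives $\nu(\xi x)+\nu(y)\le\nu(x)+\nu(\xi y)$. By symmetry
equality holds. So $\nu(\xi)=\nu(\xi x)-\nu(x)$ is well defined, and it is additive on products.

We claim that $\nu(\zeta)=0$. The kernel of the substitution $t\mapsto\zeta$ on $A_w[t]$ is a graded
ideal strictly larger than $A_wQ[t]$. By Lemma~\ref{graded} with $C=\CC[t]$, it comes from an
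invariant ideal of $\cF[t]$ strictly larger than $Q[t]$. A highest vector of that ideal modulo $Q[t]$
gives a non-trivial relation $\sum_ja_j\zeta^j=0$. The non-zero $a_j$ lie in $B^+\cap\cF/Q$ and have
the same weight, so they have the same $\nu$. Suppose that $\nu(\zeta)>0$, and let $d$ be the largest
index with $a_d\ne0$. By \eqref{nuprime} there is $x\in T$ with $\zeta^jx\in T$ for $0\le j\le d$ and
$\nu(a_dx)=\nu(a_d)+\nu(x)$. Then $a_d\zeta^dx$ has larger $\nu$ than every other term of
$\sum_ja_j\zeta^jx=0$, which is impossible. If $\nu(\zeta)<0$, use the smallest index instead. This
proves the claim.

Hence $\nu(z_w^\lambda)=2\nu(z)$. Apart from the appended string, $\nu(z_w^\lambda)$ is the vector
attached to $\lambda$ in Lemma~\ref{lead}(ii). So $\lambda\in2X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Lemma~\ref{type} we must describe the primes of $A_w$. The map $\ev_w:A_w[\Lambda_w]\to A_w$ sends
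the component of weight $\xi$ isomorphically onto the component of degree $\xi+L$. Every ideal of
$A_w[\Lambda_w]$ is stable under the units $z_w^\lambda t^{-\lambda}$. Hence $\ev_w$ gives a
product-preserving bijection between the graded ideals of $A_w[\Lambda_w]$ and the $X/L$-graded ideals
of $A_w$. A homogeneous element lies in the former ideal exactly when its image lies in the latter.

By Lemma~\ref{graded} with $C=\CC[\Lambda_w]$, the invariant primes $\fp$ thus correspond to the ideals
$I\subset A_w$ that are prime among $X/L$-graded ideals. Every prime is such an ideal, by
Lemma~\ref{roots}. Conversely, given such an $I$, use Zorn's lemma to choose an ideal maximal among
those whose largest $X/L$-graded subideal is $I$. This ideal is prime. By Lemma~\ref{roots} it is
$X/L$-graded, so it equals $I$.
\end{proof}

\section{Inclusions and symplectic leaves}\label{s:incl}

\subsection{Dual canonical bases}

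The maps $f\mapsto v^\mu f$ respect the dual canonical bases of the modules $V(\lambda)$. These bases
therefore give a basis $\cB$ of $\cN$. It is defined over $\ZZ[q^{\pm1}]$, so we can use the same
labels for all $q$.

\begin{lemma}[\cite{Ka}, {\cite[\S6]{Ki}}, {\cite[\S4]{KO}}]\label{kimura}
A subset $\cB_w\subset\cB$ maps to a basis of $\cN_w$, and the other elements of $\cB$ map to zero. For
$b\in\cB_w$ and dominant $\lambda$, the element $b*_w\lambda=v^{-\lambda}b\,v_w^\lambda$ of $\cN_w$
belongs to $\cB_w$. The sets $\cB_w$ and the maps $*_w$ do not depend on $q$.
\end{lemma}

In other normalizations this statement contains a power of $q$, so we check that in ours the power
is trivial. Let $q$ be an indeterminate, and let $fv_w^\lambda\equiv q^kf'$ modulo $\cI_w$, where
$f\in V(\mu)$ and $f'$ are basis vectors outside $\cI_w$. Right multiplication by $v_w^\lambda$
commutes with the $F_i$ modulo $\cI_w$. Apply a monomial in the $F_i$ that sends $f$ to a non-zero
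multiple of $v_w^\mu$. The matrices of the $F_i$ are invariant under $q\mapsto q^{-1}$, and
$v_w^\mu v_w^\lambda=v_w^{\mu+\lambda}$. Hence $k=0$.

It follows that $\cB_w$ extends to a basis $\cB'_w$ of $\cN'_w$, on which $X$ acts by $*_w$. For
$\lambda\in\Lambda_w$, formula \eqref{prod} gives
\begin{equation}\label{perm}
b\,z_w^\lambda=q^{(\lambda,\lambda)/2}\,m\bigl(v^\lambda(b*_w\lambda)\bigr)
\doteq(b*_w\lambda)\otimes\Delta_e^\lambda .
\end{equation}
The scalar here depends only on $\lambda$ and on the weight of $b*_w\lambda$.

\begin{lemma}\label{cone}
Let $u\le w$. Then $\Gamma^0\subset\Lambda_u$, and the following hold.
\begin{enumerate}
\item[(i)] Let $b\in\cB_u$, $\lambda\in\Lambda_w$ and $b*_w\lambda\in\cB_w$. Then $\lambda\in\Gamma$. If
$\lambda\in\Gamma^0$, then $b*_w\lambda=b*_u\lambda\in\cB_u$. Otherwise $b*_w\lambda\notin\cB_u$.
\item[(ii)] For any finitely many $\lambda_j\in\Gamma$ there is $b\in\cB_u$ with all
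$b*_w\lambda_j\in\cB_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement concerns only labels, so we may take $q=1$. Then $\cN_w$ is the coordinate ring of an
affine open subset of the Schubert variety $\Omega_w$, and this subset meets $\Omega_u$. The variety
$\Omega_w$ is normal \cite{BK}. By Chevalley's formula, the rational section $v_w^\lambda$ has divisor
$\sum\langle\lambda,\gamma^\vee\rangle\Omega_{ws_\gamma}$, summed over the roots $\gamma>0$ with
$\ell(ws_\gamma)=\ell(w)-1$. So for $\lambda\in\Lambda_w$, the function $v^{-\lambda}v_w^\lambda$ is
regular at the generic point of $\Omega_u$ exactly when $\lambda\in\Gamma$. It is invertible there
exactly when $\lambda\in\Gamma^0$.

In the last case, $v_w^\lambda$ restricts to a non-zero rational section on $\Omega_u$. This section
is invariant under the unipotent group generated by the $F_i$, which has a dense orbit in $\Omega_u$.
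So it is proportional to $v_u^\lambda$. Comparing weights gives $u\lambda=w\lambda=\sigma\lambda$. Now
(i) follows, because an element of $\cB_u$ is invertible at the generic point of $\Omega_u$, and
proportional basis elements are equal.

For (ii), consider the functions in $\cN_w$ whose products with all $v^{-\lambda_j}v_w^{\lambda_j}$ lie
in $\cN_w$. They do not all vanish on $\Omega_u$, and they form a space spanned by elements of $\cB_w$.
\end{proof}

\subsection{The inclusion rule}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
By Lemma~\ref{type} we may assume that $u\le w$. Put $D=D_0$ and $\fp_\Gamma=\fp\cap\cF[\Gamma]$. Let
$D(\fp)\subset D[\Lambda_w]$ be the ideal obtained by localizing the span of the highest vectors of
$A\fp$, and define $D(\fp_\Gamma)\subset D[\Gamma]$ in the same way. Since $A\fp=A^\circ\otimes\fp$, we
have
\begin{equation}\label{exact}
D(\fp)\cap D[\Gamma]=D(\fp_\Gamma).
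\end{equation}
By Lemma~\ref{graded} and the proof of (a), an element of $A$ lies in $\cP_w(\fp)$ exactly when its
image in $\cN'_w\otimes D$ lies in $\ev_w(\cN'_w\otimes D(\fp))$.

Suppose that $\theta(\fp_\Gamma)\subset\fp'$, and let $x\in\cP_w(\fp)$. Choose a representative $b_O$ of
each $\Lambda_w$-orbit $O\subset\cB'_w$, taking it in $\cB_u$ whenever possible. By \eqref{perm}, the
image of $x$ has the form
\[
\sum_Ob_O\ev_w(\pi_O),\qquad\pi_O=\sum_\lambda y_{O,\lambda}t^\lambda\in D(\fp).
\]
The summand for $O$ involves only basis elements from $O$.

We arrange that there is no cancellation inside a summand. All basis elements have the same
stabilizer $\Lambda'\subset\Lambda_w$, and $z_w^\eta\in D$ for $\eta\in\Lambda'$. The ideal $D(\fp)$ is
graded, and we may multiply each homogeneous component of $\pi_O$ by some $z_w^\eta t^{-\eta}$ without
changing its image. So we may assume that all weights of all $y_{O,\lambda}$ lie in a fixed set of
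representatives of $X/2\sigma\Lambda'$. Then the elements $z_w^\eta y_{O,\lambda+\eta}$, for
$\eta\in\Lambda'$, have disjoint sets of weights. Since the image of $x$ lies in $\cN_w\otimes D$, it
follows that $y_{O,\lambda}\ne0$ implies $b_O*_w\lambda\in\cB_w$.

Now pass to $\cN_u\otimes D$. The orbits that do not meet $\cB_u$ contribute zero. For any other orbit,
Lemma~\ref{cone}(i) and \eqref{exact} give $\pi_O\in D(\fp_\Gamma)$. By Lemma~\ref{cone}(i) and
\eqref{perm}, the summand becomes $b_O\ev_u(\theta\pi_O)$. As $\theta\pi_O\in D(\fp')$, we get
$x\in\cP_u(\fp')$.

Conversely, suppose that $\cP_w(\fp)\subset\cP_u(\fp')$, and let $\pi$ be a highest vector of
$\fp_\Gamma$. By Lemma~\ref{cone}(ii) there is $b\in\cB_u$ with $b\ev_w(\pi)\in\cN_w\otimes D$. After
multiplication on the left by some $\Delta_e^\mu$, this element comes from $\cP_w(\fp)$. So its image
$b\ev_u(\theta\pi)$ lies in $\ev_u(\cN'_u\otimes D(\fp'))$. Since $b\otimes\theta\pi$ is homogeneous, we
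get $\theta\pi\in D(\fp')$, and hence $\theta\pi\in\fp'$. Highest vectors generate $\fp_\Gamma$ as a
module, so $\theta(\fp_\Gamma)\subset\fp'$. This proves (b).

By Lemma~\ref{graded}, the graded primes are the ideals $\cP_w(Q[\Lambda_w])$, and (b) gives their
order. The same lemma with $w=e$ and $Q=0$ embeds $A/J_e$ into $D$. This map is onto, because the
$\Delta_e^\lambda$ are invertible in $A/J_e$. This proves (c).
\end{proof}

\subsection{Primitive ideals and leaves}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
The space $\cF/Q$ is a simple module for the algebra generated by $U^{\otimes p}$ and by left and
right multiplications. It has at most countable dimension, so its endomorphisms are scalars. By the
density theorem, the invariant ideals of $(\cF/Q)[\Lambda_w]$ come from ideals of $\CC[\Lambda_w]$. This
gives the spectrum as a set. The rule (b) and the weights $2\sigma\lambda$ involve only $G$ and
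$\sigma$.

The algebra $A_w/A_wQ$ is a graded module over the algebra of Casimirs, and is therefore free over it.
So a closed set meets each of the finitely many strata in a closed subset of
$\operatorname{Spec}\CC[\Lambda_w]$. It is thus a finite union of closures of points, and the inclusions
determine the topology.

Let $q\ne1$. A simple module whose annihilator has type $w$ extends to $A_w$, and the Casimirs act on it
by scalars. So its annihilator corresponds to a maximal ideal of $\CC[\Lambda_w]$. Conversely, let $\cP$
correspond to a maximal ideal. Every strictly larger prime contains $\Delta_w^\rho$, which is not
nilpotent modulo $\cP$. By Amitsur's theorem, a complex algebra of countable dimension has nil Jacobson
radical. Hence $\cP$ is primitive.

Let $q=1$, and let $\mathcal R_w$ be the irreducible variety of $A_w/A_wQ$. For $x\in\mathcal R_w$, let
$r(x)\le\dim\mathcal R_w$ be the dimension of the span of the Hamiltonian vectors and the tangent space
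to $Hx$. On $\mathcal R_{w_0}$ equality holds, by \eqref{inner} and the proof of Lemma~\ref{gauge}. Let
$s_iw>w$ and $x\in\mathcal R_w$. Then $x'=\exp(E_i)x$ lies in $\mathcal R_{s_iw}$. Since
$H\exp(\CC E_i)$ is a Poisson subgroup of the gauge group, $r(x')\le r(x)+1$. By (c),
$\dim\mathcal R_w<\dim\mathcal R_{s_iw}$. Descending induction now gives
\begin{equation}\label{dim}
r(x)=\dim\mathcal R_w=\dim\mathcal R_{w_0}-\ell(w_0)+\ell(w).
\end{equation}
These vector fields preserve the singular locus, so $\mathcal R_w$ is smooth. By \eqref{normal}, the
Hamiltonian fields of the $\Delta_w^\mu$ generate a subtorus of $H$ of codimension $\rk\Lambda_w$. So the
leaves have codimension at most $\rk\Lambda_w$ in $\mathcal R_w$. The level sets of the Casimirs are
smooth of this codimension, because $H$ permutes them transitively. They are irreducible by (a). Hence
each level set is a single leaf.
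\end{proof}

\section{Examples of reductions}\label{s:ex}

\subsection{Casimirs and dimensions of leaves}

Let $\bar w_0$ be the longest element of $W$. A hole with cusps $1,\dots,m$ contributes to $\Lambda_w$
the lattice of weights of $G$ fixed by
\[
(-\bar w_0w_m)\cdots(-\bar w_0w_1).
\]
Fix semisimple classes $\mathcal C_1,\dots,\mathcal C_p$ at the holes without cusps. By \eqref{dim},
every leaf of type $w$ has dimension
\[
(2g-2+s-p+n)\dim G+\sum_j\dim\mathcal C_j-\ell(w_0)+\ell(w)-\rk\Lambda_w .
\]

For the Borel restriction and $G=SL_k$, a hole with an even number $m>0$ of cusps carries $k-1$
Casimirs, and a hole with an odd number carries $\lfloor k/2\rfloor$. For the triangle $\Sigma_{0,1,3}$
this agrees with the count for generic leaves in \cite[\S4.4]{CMR}.

For $G=SL_2$, the type records the set of boundary arcs on which $m_{22}=0$ is imposed, and every set
occurs. A hole with cusps carries one Casimir if it has an even number of unrestricted arcs, and none
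otherwise.

\subsection{Darboux coordinates}

By Lemmas~\ref{graded} and~\ref{flag}(iii), the quotient $A/\cP_w(Q[\Lambda_w])$ embeds into the algebra
obtained from $D_Q$ by adjoining $\ell(w)$ variables. These variables commute up to powers of $q$ with
each other and with the homogeneous elements of $D_Q$. So any graded realization of the Borel
restriction in a quantum torus, such as the quantum trace of \cite{LY}, extends to a realization of type
$w$ with $\ell(w)$ further coordinates. All entries of the monodromy data remain Laurent polynomials. We
make no claim about the signs of their coefficients.

\subsection{The exceptional surfaces}

The hypothesis on $\Sigma$ cannot be dropped. Let $\Sigma$ be exceptional, and let $Q$ be the ideal of
trivial monodromy around the holes without cusps. With one cusp, $A/AQ=\CC$, so only one type occurs
over $Q$. With two cusps and $q=1$, we have $A/AQ=\CC[G]$. The Borel restriction on both boundary arcs
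leaves a coset of the maximal torus, with zero bracket. The $z_e^\lambda$ give only the squares of the
characters of this torus, so their level sets are reducible.

The results of Sec.~\ref{s:inv} still show that a graded prime of an exceptional surface is determined
by its type $w$ and an invariant ideal $Q$. We do not determine here which pairs $(w,Q)$ occur for these
surfaces.

\end{document}
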